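\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Bl}{\mathsf{B}}
\newcommand{\Ov}{\mathsf{V}}
\newcommand{\init}{\mathfrak{h}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\khat}{{\wh{\noise}}}
\newcommand{\zhat}{{\wh{0}}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Exps}{\mathcal{E}}
\newcommand{\Maps}{\mathcal{M}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\ot}{\otimes}
\newcommand{\aot}{\,\underline{\ot}\,}
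\newcommand{\vot}{\,\overline{\ot}\,}
\newcommand{\otm}{\ot_\Mat}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\De}{\Delta}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\cbn}[1]{\lVert #1 \rVert_{\mathrm{cb}}}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\gencp}{\mathfrak{cp}}
\newcommand{\genst}{\mathfrak{st}}
\newcommand{\Elcb}{El\text{-}\mathrm{QSC}_{\mathrm{cb}}}
\newcommand{\Elcp}{El\text{-}\mathrm{QSC}_{\mathrm{cp}}}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum stochastic cocycles beyond quasicontractivity]
{Quantum stochastic cocycles on operator spaces \\ beyond quasicontractivity}
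\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81S25, 46L53; Secondary 46L07, 47D06}
\keywords{Quantum stochastic cocycle, stochastic generator, completely
positive, quasicontractive, operator space, quantum random walk, anyon}

\begin{abstract}
Lindsay and Wills extended the Christensen--Evans theorem to those
completely positive quantum stochastic cocycles on a $C^*$-algebra
which have norm-continuous expectation semigroup and are
quasicontractive. They left open whether the last condition is
automatic. We show that it is automatic only if the algebra is $\Comp$
or there is no noise, and we characterise the stochastic generators
without it. The underlying result needs neither positivity nor an
algebra. Every completely bounded cocycle on an operator space whose
expectation semigroup is cb-norm continuous has a completely bounded
stochastic generator, and the generators that occur are exactly those
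whose Euler scheme is stable. We also compute the cb-norm of a cocycle
from its generator, obtain a criterion of Lumer--Phillips type for
complete contractivity, and identify the interior of the set of stable
generators by a spectral radius condition. Stability itself is
undecidable, even for matrix algebras. A critical family on the
$2 \times 2$ matrices is settled by showing that anyon creation
operators are unbounded except in the Fermi case.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper takes up the infinitesimal analysis of quantum stochastic
(QS) cocycles at the point where Lindsay and Wills left it
in~\cite{LW5}. Theorem~6.4 of that paper gives a bijection between the
completely positive, quasicontractive, elementary QS cocycles on a
$C^*$-algebra and a class of completely bounded maps of
Christensen--Evans form. It completes work on the contractive case
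in~\cite{LiP}, \cite{LW1} and~\cite{LW2}; see also~\cite{Bvk}.
Quasicontractivity is essential to the proof, since it supplies the
operator inequality which bounds the truncations of the generator
uniformly. A norm-continuous semigroup is always quasicontractive, and
the remarks following that theorem record the corresponding question
for completely positive elementary cocycles as open. Here we answer the
question negatively, remove the hypothesis from the theorem, and extend
the correspondence between cocycles and generators to all completely
bounded elementary cocycles on all operator spaces.

Our principal results are these. Theorem~\ref{thm: gen} shows that a
completely bounded cocycle with cb-norm-continuous expectation
semigroup has a completely bounded stochastic generator.
Theorem~\ref{thm: stable} determines which maps arise in this way; we
call them \emph{stable}. Theorem~\ref{thm: norm} expresses the cb-norm
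of the cocycle in terms of its generator. Theorem~\ref{thm: CE}
characterises the generators of \emph{all} completely positive
elementary cocycles on any $C^*$-algebra, for any noise dimension
space. Theorem~\ref{thm: nonqc} shows that, trivial cases apart, this
class is always strictly larger than the one treated in~\cite{LW5}.
Cocycles with unbounded generators are not considered.

Away from the quasicontractive completely positive case, the closest
earlier results yield coefficients of a weaker kind. In~\cite{LW2} a
sufficiently regular cocycle on a $C^*$-algebra is shown to satisfy a
QS differential equation weakly, with a matrix of bounded maps as
coefficient. Lindsay (\cite{L}), extending work with Skalski
(\cite{LiS}), describes a correspondence between H\"older-continuous
cocycles on an operator space and coefficients with completely bounded
columns. For infinite-dimensional noise these results do not make the
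whole coefficient completely bounded, and they do not say which
coefficients generate bounded cocycles. There are also
non-infinitesimal characterisations, of completely contractive cocycles
in~\cite{LW4} and of uniformly bounded operator cocycles
in~\cite{Lie}.

Section~\ref{sec: prelim} collects the background and three lemmas. In
Section~\ref{sec: gen} a cocycle is compressed to the span of the
vacuum and the constant one-particle vectors. Such vectors are used to
differentiate cocycles in~\cite{L}. The new point is that the two-sided
compressions form a norm-continuous semigroup in a Banach algebra,
whose generator is essentially the stochastic generator. In
Section~\ref{sec: stable} the same compressions are compared with a
quantum random walk. Convergence of such walks to cocycles is well
known (\cite{AtP}, \cite{Bel}, \cite{BGL}); we show that bounds also
pass back from the cocycle to the walk. The model is the Lax
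equivalence theorem for difference schemes (\cite{RiM}).

Section~\ref{sec: CP} treats completely positive cocycles.
Section~\ref{sec: nonqc} contains the counterexamples to automatic
quasicontractivity, and shows that stability cannot be replaced by any
algorithmically checkable condition. In the last section we decide
stability for a one-parameter family on $\Mat_2(\Comp)$, none of whose
bounded members is even similar to a quasicontractive cocycle.

\subsection*{Notation}

We largely follow~\cite{LW5}. Algebraic and ultraweak tensor products
are written $\aot$ and $\vot$, and inner products are linear on the
right. For a vector $\xi$ we put $E_\xi := I \ot \ket{\xi}$ and
$E^\xi := E_\xi^*$. An arbitrary Hilbert space $\noise$, the noise
dimension space, is fixed. We set $\khat := \Comp \oplus \noise$ and
$\wh{x} := \binom{1}{x}$ for $x \in \noise$, and write $\De$ for the
projection of $\khat$ onto $\noise$. The vectors $\wh{x}$ are total in
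$\khat$.

\subsection*{Terminology}

A QS cocycle $k$ may consist of unbounded operators. When it is called
completely bounded, or completely positive, each $k_t$ is understood to
take values in the bounded operators and to have that property. It is
\emph{quasicontractive} if $\cbn{k_t} \les e^{\beta t}$ for some
$\beta \in \Real$ and all $t \ges 0$.

\section{Matrix spaces and QS cocycles}
\label{sec: prelim}

In this section we fix the setting. Throughout, $\Ov$ is a nonzero
operator space in $B(\init; \init')$.

\subsection{Matrix spaces}

For a Hilbert space $\Hil$, the matrix space $\Ov \otm B(\Hil)$
consists of those $T \in B(\init \ot \Hil; \init' \ot \Hil)$ for which
$E^\xi T E_\eta \in \Ov$ for all $\xi, \eta$ in $\Hil$, or equivalently
in a total subset of $\Hil$. Completely bounded maps lift to matrix
spaces without increase of cb-norm (\cite{LW3};
\cite[Section~2]{LW4}). We work in the Banach spaces
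\[
\Maps(\Hil) := CB\big(\Ov; \Ov \otm B(\Hil)\big).
\]
For $\al \in \Maps(\Hil)$ set
$\al^\xi_\eta := E^\xi \al(\cdot) E_\eta \in CB(\Ov) = \Maps(\Comp)$.
For $T \in B(\Kil; \Hil)$ let $T^* \al T \in \Maps(\Kil)$ denote the
map $a \mapsto (I \ot T)^* \al(a) (I \ot T)$.

Given $\al \in \Maps(\Hil)$ and $\nu \in \Maps(\Kil)$ define, as
in~\cite{LiS},
\[
\al \bullet \nu := (\al \otm \id_{B(\Kil)}) \circ \nu
\in \Maps(\Hil \ot \Kil),
\quad \text{so that} \quad
(\al \bullet \nu)^{\xi \ot \xi'}_{\eta \ot \eta'}
= \al^\xi_\eta \circ \nu^{\xi'}_{\eta'}.
\]
This product is bilinear and associative, and has unit
$\al^{\bullet 0} := \id_\Ov$. It distributes over direct sums
$\al \oplus \nu \in \Maps(\Hil \oplus \Kil)$, and satisfies
\[
\cbn{\al \bullet \nu} \les \cbn{\al} \cbn{\nu}, \qquad
(T^* \al T) \bullet (U^* \nu U)
= (T \ot U)^* (\al \bullet \nu) (T \ot U).
\]

\begin{lemma}
\label{lem: lsc}
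Let $(\al_n)$ be a sequence in $\Maps(\Hil)$ with
$m := \liminf \cbn{\al_n} < \infty$. Suppose that $(\al_n)^\xi_\eta$
converges in norm for all $\xi, \eta$ in a total subset of $\Hil$. Then
these limits are the components $\al^\xi_\eta$ of a map
$\al \in \Maps(\Hil)$ with $\cbn{\al} \les m$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $\cbn{\al_n} \to m$. For $a \in \Ov$
the bounded sequence $(\al_n(a))$ then has a weak operator limit
$\al(a)$. Its components on the total set lie in $\Ov$, so
$\al(a) \in \Ov \otm B(\Hil)$. At each matrix level the norm is weak
operator lower semicontinuous, and the bound follows.
\end{proof}

Part~(a) of the next lemma is the usual perturbation argument for
stable difference schemes (\cite{RiM}).

\begin{lemma}
\label{lem: words}
Let $\al, \nu \in \Maps(\Hil)$, $n \in \Nat$ and $M, c \ges 1$. Suppose
that $\cbn{\al^{\bullet m}} \les M c^m$ for $0 \les m \les n$.
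\begin{itemize}
\item[(a)]
$\cbn{(\al + \nu)^{\bullet n}} \les M (c + M \cbn{\nu})^n$.
\item[(b)]
If $c = 1$ and $M \cbn{\nu} \les 1$ then, for all
$T_1, T_2 \in B(\Hil)$,
\[
\cbn{(T_1^* \al T_1 + T_2^* \nu T_2)^{\bullet n}}
\les \norm{T_1^* T_1 + T_2^* T_2}^n
\max \big\{ \cbn{\al^{\bullet n}}, \, M^2 \cbn{\nu} \big\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Consider a $\bullet$-word of length $n$ in $\al$ and $\nu$ in which
$\nu$ occurs $j$ times. It has at most $j+1$ runs of the letter $\al$,
so its cb-norm is at most $M^{j+1} c^{n-j} \cbn{\nu}^j$. Summing over
all words gives~(a).

For~(b), write $T_1^* \al T_1 + T_2^* \nu T_2 = Z^* (\al \oplus \nu) Z$
with $Z = \binom{T_1}{T_2}$. The $n$th power of this map is
$(Z^{\ot n})^* (\al \oplus \nu)^{\bullet n} Z^{\ot n}$, and
$(\al \oplus \nu)^{\bullet n}$ is the direct sum of all the words. Each
word with $j \ges 1$ has cb-norm at most $M^2 \cbn{\nu}$.
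\end{proof}

\subsection{Cocycles}

Let $\Fock_t$ be the symmetric Fock space over $L^2([0,t[; \noise)$,
with vacuum $\Omega$. Let $\Exps_t$ be the span of the (unnormalised)
exponential vectors $\ep(f)$ of step functions. The time shift
identifies $\Fock_{s+t}$ with $\Fock_s \ot \Fock_t$.

QS cocycles on $\Ov$ are meant in the sense
of~\cite[Section~2]{LW5}. By adaptedness we may regard $k_t(a)$ as an
operator from $\init \aot \Exps_t$ to $\init' \ot \Fock_t$. It depends
linearly on $a \in \Ov$. For step functions $f$ and $g$, the maps
$k^{f,g}_t := E^{\ep(f|_{[0,t[})} k_t(\cdot) E_{\ep(g|_{[0,t[})}$ send
$\Ov$ into $\Ov$ and satisfy
\begin{equation}
\label{eq: cocycle}
k^{f,g}_0 = \id_\Ov, \qquad
k^{f,g}_{s+t} = k^{f,g}_s \circ k^{f(s + \cdot), \, g(s + \cdot)}_t.
\end{equation}
Constant functions $x, y \in \noise$ give the (unnormalised)
\emph{associated semigroups} $k^{x,y}$, which determine $k$
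by~\eqref{eq: cocycle}. The \emph{expectation semigroup} is $k^{0,0}$,
and $k$ is \emph{elementary} if every $k^{x,y}$ is a norm-continuous
semigroup in $CB(\Ov)$.

We put $\cbn{k_t} := \infty$ unless $k_t$ defines an element of
$\Maps(\Fock_t)$. If $k_s$ and $k_t$ both do so
then~\eqref{eq: cocycle} says that
\begin{equation}
\label{eq: bullet}
k_{s+t} = k_s \bullet k_t.
\end{equation}
The class of completely bounded elementary cocycles is denoted
$\Elcb(\Ov, \noise)$.

For $\phi \in \Maps(\khat)$ define $\wt{\phi} \in \Maps(\khat)$, and
name its blocks with respect to $\khat = \Comp \oplus \noise$, as
follows:
\begin{equation}
\label{eq: blocks}
\wt{\phi}(a) := \phi(a) + a \ot \De =
\begin{bmatrix} \tau(a) & \gamma(a) \\
\delta(a) & \sigma(a) \end{bmatrix}.
\end{equation}
We need one fact from QS calculus (\cite{LW3};
\cite[Theorem~3.2]{LW5}). The QS differential equation
$\rd k_t = k_t \cdot \rd \Lambda_\phi(t)$, $k_0(a) = a \ot I$, has a
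unique weakly regular weak solution $k^\phi$. This is a strong solution
and an elementary QS cocycle, and in the present normalisation
\begin{equation}
\label{eq: assoc}
(k^\phi)^{x,y}_t = \exp \big( t \, \wt{\phi}^{\,\wh{x}}_{\,\wh{y}} \big),
\qquad x, y \in \noise, \ t \ges 0.
\end{equation}
The \emph{QS generation map} $\phi \mapsto k^\phi$ is therefore
injective, and $\phi$ is called the \emph{stochastic generator} of
$k^\phi$.

\begin{lemma}
\label{lem: local}
Let $k$ be a QS cocycle on $\Ov$ whose expectation semigroup is cb-norm
continuous, and suppose that $\cbn{k_T} < \infty$ for some $T > 0$.
Then there are $M \ges 1$ and $\beta \ges 0$ such that
$\cbn{k_t} \les M e^{\beta t}$ for all $t \ges 0$.
\end{lemma}

\begin{proof}
Write $k^{0,0}_t = e^{t \tau}$ with $\tau \in CB(\Ov)$. For
$s \les T$ let $J: \Fock_s \to \Fock_T$ be the isometry
$\xi \mapsto \xi \ot \Omega$. Applying~\eqref{eq: cocycle} to functions
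supported in $[0,s[$ gives $k_s = (J^* k_T J) \circ e^{-(T-s) \tau}$.
Hence $\sup_{s \les T} \cbn{k_s} < \infty$. Now use
$k_{nT + s} = k_T^{\bullet n} \bullet k_s$.
\end{proof}

\section{The stochastic generator of a CB cocycle}
\label{sec: gen}

In this section the stochastic generator is obtained from a single
norm-continuous semigroup.

Define $S \in B(\khat; \khat \ot \khat)$ and
$W_t \in B(\khat; \Fock_t)$ by
\[
S \zhat = \zhat \ot \zhat, \quad S x = x \ot \zhat + \zhat \ot x,
\qquad
W_t \zhat = \Omega, \quad W_t x = x \ind_{[0,t[}
\qquad (x \in \noise \subset \khat),
\]
where $x \ind_{[0,t[}$ is viewed as a one-particle vector. Then
$\norm{S}^2 \les 2$ and $W_t^* W_t = \De^\perp + t \De$. Evaluation at
$\zhat$ and at $x \in \noise$ shows that
\begin{gather}
\label{eq: S}
(S \ot I) S = (I \ot S) S, \qquad
(\bra{\zhat} \ot I) S = I = (I \ot \bra{\zhat}) S, \\
\label{eq: W}
W_{s+t} = (W_s \ot W_t) S.
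\end{gather}
By~\eqref{eq: S}, the formula
\[
\al \diamond \nu := S^* (\al \bullet \nu) S
\]
defines an associative product on $\Maps(\khat)$, with unit
$u: a \mapsto a \ot \De^\perp$. Since
$\cbn{\al \diamond \nu} \les 2 \cbn{\al} \cbn{\nu}$, it makes
$\Maps(\khat)$ a unital Banach algebra under an equivalent norm. The
operator $S$ takes over the role of the Schur isometry
of~\cite{LW5}.

\begin{thm}
\label{thm: gen}
Let $k$ be a completely bounded QS cocycle on $\Ov$ whose expectation
semigroup is cb-norm continuous. Then $k = k^\phi$ for a unique
$\phi \in CB(\Ov; \Ov \otm B(\khat))$. Moreover
\begin{equation}
\label{eq: exp}
W_t^* k_t W_t = \exp_\diamond (t \wt{\phi}), \qquad t \ges 0.
\end{equation}
\end{thm}

\begin{proof}
Set $G_t := W_t^* k_t W_t$. Then $G_0 = u$, and
$G_{s+t} = G_s \diamond G_t$ by~\eqref{eq: bullet} and~\eqref{eq: W}.
Estimating the four blocks separately,
\[
\cbn{G_t - u} \les \cbn{k^{0,0}_t - \id_\Ov}
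+ (2 \sqrt{t} + t) \cbn{k_t}.
\]
By Lemma~\ref{lem: local} this tends to $0$ with $t$. Thus $G$ is a
norm-continuous one-parameter semigroup in a unital Banach algebra, and
so is an exponential. We write its generator as $\wt{\phi}$, with
$\phi \in \Maps(\khat)$, which gives~\eqref{eq: exp}.

Let $x, y \in \noise$, $t > 0$ and $h = t/n$. The vector
$\xi_n := (W_h \wh{x})^{\ot n}$ is the orthogonal projection of
$\ep(x \ind_{[0,t[})$ onto the range of $W_h^{\ot n}$. Therefore
\[
\norm{\ep(x \ind_{[0,t[}) - \xi_n}^2
= e^{t \norm{x}^2} - (1 + h \norm{x}^2)^n \to 0
\quad \text{as } n \to \infty.
\]
Define $\eta_n$ from $y$ in the same way. Since $k_t = k_h^{\bullet n}$
and $u^{\wh{x}}_{\wh{y}} = \id_\Ov$,
\[
k^{x,y}_t = \lim_n \, (k_t)^{\xi_n}_{\eta_n}
= \lim_n \big( (G_h)^{\wh{x}}_{\wh{y}} \big)^n
= \lim_n \big( \id_\Ov + h \wt{\phi}^{\,\wh{x}}_{\,\wh{y}}
+ O(h^2) \big)^n
= \exp \big( t \, \wt{\phi}^{\,\wh{x}}_{\,\wh{y}} \big)
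\]
in $CB(\Ov)$. By~\eqref{eq: assoc}, $k = k^\phi$. Uniqueness is the
injectivity of the QS generation map.
\end{proof}

\section{Stability and the generation of CB cocycles}
\label{sec: stable}

In this section we find the maps $\phi$ for which $k^\phi$ is
completely bounded.

\subsection{The Euler walk}

Let $\phi \in \Maps(\khat)$. For $h > 0$ set
$D_h := \sqrt{h} \De^\perp + \De$ and, in the
notation~\eqref{eq: blocks},
\[
\Theta_h := u + D_h \wt{\phi} D_h =
\begin{bmatrix} \id_\Ov + h \tau & \sqrt{h} \, \gamma \\
\sqrt{h} \, \delta & \sigma \end{bmatrix}.
\]
Equivalently, $\Theta_h(a) = a \ot I + (D_h \phi D_h)(a)$. We call
$\phi$ \emph{stable}, and write $\phi \in \genst(\Ov, \noise)$, if
\[
\liminf_{n \to \infty} \cbn{\Theta_{1/n}^{\bullet n}} < \infty.
\]
The walk is embedded in Fock space by means of the isometries
$U_h := h^{-1/2} W_h D_h \in B(\khat; \Fock_h)$. The following weak
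form of random walk convergence (cf.\ \cite{Bel}) is all that we need.

\begin{lemma}
\label{lem: walk}
Let $\phi \in \Maps(\khat)$ and $t > 0$. Let $(\lambda_n)$ be a real
sequence with limit $1$, and set
$\nu_n := (\De^\perp + \lambda_n \De) \Theta_{t/n}
(\De^\perp + \lambda_n \De)$. Then, in $[0, \infty]$,
\[
\cbn{k^\phi_t} \les \liminf_n \cbn{\nu_n^{\bullet n}}
\quad \text{and} \quad
\norm{k^\phi_t(a)} \les \liminf_n \norm{\nu_n^{\bullet n}(a)}
\quad (a \in \Ov).
\]
\end{lemma}

\begin{proof}
Put $h = t/n$ and
$\al_n := U_h^{\ot n} \nu_n^{\bullet n} (U_h^{\ot n})^*
\in \Maps(\Fock_t)$. Let $f$ and $g$ be step functions on $[0,t[$, with
means $f_j$ and $g_j$ over $[(j-1)h, jh[$. Then
$(U_h^{\ot n})^* \ep(f) = \bigotimes_j \binom{1}{\sqrt{h} f_j}$, so
\[
(\al_n)^{\ep(f)}_{\ep(g)} = p_1 \circ \cdots \circ p_n,
\quad \text{where} \quad
p_j := \id_\Ov
+ h \, \wt{\phi}^{\,\wh{\lambda_n f_j}}_{\,\wh{\lambda_n g_j}}.
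\]
By~\eqref{eq: cocycle}, $(k^\phi)^{f,g}_t$ has a matching factorisation
$p'_1 \circ \cdots \circ p'_n$ over the same intervals.
By~\eqref{eq: assoc}, every $p_j$ and $p'_j$ is $\id_\Ov + O(h)$. If
$f$ and $g$ are constant on the $j$th interval then also
$p_j - p'_j = O(h^2 + h |1 - \lambda_n|)$. These estimates are uniform
in $j$ and $n$, and the number of remaining intervals is bounded
independently of $n$. Telescoping gives
\[
(\al_n)^{\ep(f)}_{\ep(g)} - (k^\phi)^{f,g}_t
= O(h + |1 - \lambda_n|) \to 0.
\]
The first inequality now follows from Lemma~\ref{lem: lsc}. The second
follows from the convergence of the matrix elements of $\al_n(a)$
between vectors of $\init' \aot \Exps_t$ and $\init \aot \Exps_t$.
\end{proof}

\begin{thm}
\label{thm: stable}
For $\phi \in CB(\Ov; \Ov \otm B(\khat))$ the following are
equivalent\textup{:}
\begin{itemize}
\item[(i)]
$k^\phi$ is completely bounded.
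\item[(ii)]
There are $M \ges 1$ and $\beta \ges 0$ such that
$\cbn{\Theta_h^{\bullet n}} \les M e^{\beta n h}$ for all $n \in \Nat$
and $0 < h \les 1$.
\item[(iii)]
$\phi$ is stable.
\item[(iv)]
$\cbn{k^\phi_t} < \infty$ for some $t > 0$.
\end{itemize}
The QS generation map restricts to a bijection
$\genst(\Ov, \noise) \to \Elcb(\Ov, \noise)$.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): Write $k = k^\phi$. By Theorem~\ref{thm: gen},
$W_h^* k_h W_h = u + h \wt{\phi} + h^2 \rho_h$, where
$c_0 := \sup_{0 < h \les 1} \cbn{\rho_h} < \infty$. Set
$K_h := U_h^* k_h U_h$. Since $D_h u D_h = h u$, and since
$K_h^{\bullet n}$ is the compression of $k_{nh}$ by the isometry
$U_h^{\ot n}$,
\begin{equation}
\label{eq: K}
K_h = \Theta_h + h D_h \rho_h D_h
\quad \text{and} \quad
\cbn{K_h^{\bullet n}} \les \cbn{k_{nh}}.
\end{equation}
Take $M$ and $\beta$ from Lemma~\ref{lem: local}.
Lemma~\ref{lem: words}(a), with $\al = K_h$ and $c = e^{\beta h}$,
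gives
\[
\cbn{\Theta_h^{\bullet n}} \les M (e^{\beta h} + M c_0 h)^n
\les M e^{(\beta + M c_0) n h}.
\]

The implication (ii)$\Rightarrow$(iii) is trivial,
(iii)$\Rightarrow$(iv) is Lemma~\ref{lem: walk} with
$t = \lambda_n = 1$, and (iv)$\Rightarrow$(i) is
Lemma~\ref{lem: local}. The last assertion follows from the
equivalence of (i) and (iii), together with Theorem~\ref{thm: gen}.
\end{proof}

\subsection{Norms and growth bounds}

The error term in~\eqref{eq: K} is of order $h$, and so affects growth
bounds. A slight damping of the walk absorbs it. For $0 < h \les 1$
set
\[
\Theta^\flat_h := A_h \Theta_h A_h,
\quad \text{where} \quad
A_h := \De^\perp + (1 - \sqrt{h})^{1/2} \De.
\]

\begin{thm}
\label{thm: norm}
Let $\phi \in CB(\Ov; \Ov \otm B(\khat))$ and $\beta \in \Real$.
\begin{itemize}
\item[(a)]
For each $t > 0$,
$\cbn{k^\phi_t} = \lim_{n \to \infty}
\cbn{(\Theta^\flat_{t/n})^{\bullet n}}$ in $[0, \infty]$.
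\item[(b)]
$\cbn{k^\phi_t} \les e^{\beta t}$ for all $t \ges 0$ if and only if
$\limsup_{h \to 0} h^{-1} \big( \cbn{\Theta^\flat_h} - 1 \big)
\les \beta$.
\item[(c)]
$k^\phi$ is quasicontractive if and only if
$\cbn{\Theta_h} \les 1 + O(h)$ as $h \to 0$.
\end{itemize}
\end{thm}

\begin{proof}
Write $k = k^\phi$.

(a) By Lemma~\ref{lem: walk}, $\cbn{k_t}$ is at most the lower limit.
We may therefore assume that $\cbn{k_t} < \infty$. Then
$M := \sup_{s \les t} \cbn{k_s}$ is finite and~\eqref{eq: K} holds.
Thus
\[
\Theta^\flat_h = A_h K_h A_h + T_h \nu_h T_h,
\quad \text{where} \quad
T_h := h^{1/4} D_h, \quad \nu_h := - \sqrt{h} \, A_h \rho_h A_h.
\]
Here $A_h^2 + T_h^2 = I + h^{3/2} \De^\perp$ and
$\cbn{\nu_h} \les c_0 \sqrt{h}$. For small $h$ and $nh \les t$,
Lemma~\ref{lem: words}(b) gives
\begin{equation}
\label{eq: flat}
\cbn{(\Theta^\flat_h)^{\bullet n}} \les (1 + h^{3/2})^n
\max \big\{ \cbn{k_{nh}}, \, M^2 c_0 \sqrt{h} \big\}.
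\end{equation}
With $h = t/n$, the right-hand side tends to $\cbn{k_t}$.

(b) If the bound on $k$ holds then~\eqref{eq: flat}, with $n = 1$,
gives $\cbn{\Theta^\flat_h} \les (1 + h^{3/2}) e^{\beta h}$ for small
$h$. The converse follows from~(a) and submultiplicativity of the norm.

(c) Necessity follows from~\eqref{eq: K}, and sufficiency from
Lemma~\ref{lem: walk}.
\end{proof}

\subsection{The gauge coefficient}

Stability is largely decided by the block $\sigma \in \Maps(\noise)$
in~\eqref{eq: blocks}. Set
\[
r(\sigma) := \lim_n \cbn{\sigma^{\bullet n}}^{1/n}
= \inf_n \cbn{\sigma^{\bullet n}}^{1/n}.
\]
For $\noise = \Comp$ this is the spectral radius of $\sigma$ in
$CB(\Ov)$.

\begin{cor}
\label{cor: radius}
Let $\phi \in \Maps(\khat)$, with blocks as in~\eqref{eq: blocks}.
\begin{itemize}
\item[(a)]
Stability of $\phi$ does not depend on $\tau$.
\item[(b)]
If $\phi$ is stable then
$\sup_{n \ges 1} \cbn{\sigma^{\bullet n}}
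\les \liminf_{t \to 0^+} \cbn{k^\phi_t} < \infty$, so that
$r(\sigma) \les 1$.
\item[(c)]
If $r(\sigma) < 1$ then $\phi$ is stable, whatever $\tau$, $\gamma$ and
$\delta$ may be.
\item[(d)]
The set $\{\phi : r(\sigma) < 1\}$ is the interior of
$\genst(\Ov, \noise)$, and is dense in $\genst(\Ov, \noise)$.
\end{itemize}
\end{cor}

\begin{proof}
(a) A change of $\tau$ alters $\Theta_h$ by $O(h)$. By
Lemma~\ref{lem: words}(a), this preserves condition~(ii) of
Theorem~\ref{thm: stable}.

(b) Fix $n$. The map $\sigma^{\bullet n}$ is a corner of
$\Theta_h^{\bullet n}$. By~\eqref{eq: K},
$\cbn{\Theta_h^{\bullet n}} \les \cbn{k^\phi_{nh}} + O(h)$ as
$h \to 0$.

(c) Choose $\lambda$ with $r(\sigma) < \lambda < 1$, and set
$\al := \id_\Ov \oplus \lambda^{-1} \sigma$. Each $\al^{\bullet m}$ is
a direct sum of powers of $\lambda^{-1} \sigma$, so
$M := \sup_{m \ges 0} \cbn{\al^{\bullet m}}$ is finite. Choose $b > 0$
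so large that
\[
\nu := \begin{bmatrix} b^{-1} \tau & (b - b\lambda)^{-1/2} \gamma \\
(b - b\lambda)^{-1/2} \delta & 0 \end{bmatrix}
\]
satisfies $M \cbn{\nu} \les 1$. Then
$\Theta_h = T_1 \al T_1 + T_2 \nu T_2$, where
$T_1 = \De^\perp + \sqrt{\lambda} \, \De$ and
$T_2 = \sqrt{bh} \, \De^\perp + \sqrt{1 - \lambda} \, \De$.
Lemma~\ref{lem: words}(b) gives
$\cbn{\Theta_h^{\bullet n}} \les M (1 + bh)^n$.

(d) The set is open, since $r(\sigma) < 1$ exactly when
$\cbn{\sigma^{\bullet n}} < 1$ for some $n$. Any other stable map has
$r(\sigma) = 1$. For such a map, replacing $\sigma$ by $c \sigma$ gives
an unstable map when $c > 1$, and a member of the set when $0 < c < 1$.
\end{proof}

\begin{rem}
Bounded operator cocycles on a Hilbert space $\init$ correspond to
completely bounded cocycles on the column space $\ket{\init}$
(\cite[Proposition~5.5]{LW4}), for which
$\Maps(\Hil) = B(\init \ot \Hil)$ isometrically. The results above
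therefore also determine which Hudson--Parthasarathy equations with
bounded coefficient have bounded solutions.
\end{rem}

\section{Completely positive elementary QS cocycles}
\label{sec: CP}

In this section and the next, $\Ov$ is a nonzero $C^*$-algebra $\Al$,
unital or not, acting nondegenerately on $\init$. We write
$\Elcp(\Al, \noise)$ for the class of completely positive elementary
cocycles. As in~\cite[Section~6]{LW5}, $\gencp(\Al, \noise)$ denotes
the set of $\phi \in \Maps(\khat)$ such that
\begin{equation}
\label{eq: cp}
\wt{\phi}(a) = \chi(a) + R a E^{\zhat} + E_{\zhat} \, a R^*,
\qquad a \in \Al,
\end{equation}
for some completely positive map $\chi: \Al \to B(\init \ot \khat)$ and
some $R \in B(\init; \init \ot \khat)$.

The link between~\eqref{eq: cp} and complete positivity of solutions of
QS differential equations goes back to~\cite{Bvk}, \cite{LiP}
and~\cite{LW1}. We give proofs which need no unit, separability or
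contractivity. For unital $\Al$, the first proposition is noted after
Proposition~6.1 of~\cite{LW5}.

\begin{propn}
\label{prop: formCP}
Let $\phi \in \gencp(\Al, \noise)$. Then
$\sum_{i,j} \ip{\zeta_i}{k^\phi_t(a_{ij}) \zeta_j} \ges 0$ for all
$t \ges 0$, $[a_{ij}] \in \Mat_n(\Al)_+$ and
$\zeta_1, \ldots, \zeta_n \in \init \aot \Exps_t$.
\end{propn}

\begin{proof}
Repeating rows and columns of $[a_{ij}]$, we may suppose that
$\zeta_i = v_i \ot \ep(f_i)$. It then suffices to show that
$[a_{ij}] \mapsto [(k^\phi)^{f_i, f_j}_t(a_{ij})]$ is a positive map on
$\Mat_n(\Al)$. By~\eqref{eq: cocycle} and~\eqref{eq: assoc}, this map
is a composition of maps $e^{s \mathcal{L}}$, where $s \ges 0$ and
\[
\mathcal{L}: [a_{ij}] \mapsto
\big[ \wt{\phi}^{\,\wh{x_i}}_{\,\wh{x_j}}(a_{ij}) \big]
\quad \text{for some } x_1, \ldots, x_n \in \noise.
\]
By~\eqref{eq: cp}, $\mathcal{L}(b) = \chi'(b) + Nb + bN^*$. Here
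$\chi'$ is a positive map into $B(\init^n)$, and $N$ is diagonal with
entries $E^{\wh{x_i}} R$.

Put $h = s/l$ and $T := \id + h \mathcal{L}$. For $b \ges 0$,
\[
T(b) = h \chi'(b) + (I + hN) b (I + hN)^* - h^2 N b N^*,
\]
so the negative part of $T(b)$ has norm at most
$h^2 \norm{N}^2 \norm{b}$. Let $b_0 := b$, and let $b_{m+1}$ be the
positive part of $T(b_m)$. Then $\norm{b_m} \les \norm{T}^m \norm{b}$,
and therefore
\[
\norm{b_l - T^l(b)}
\les \sum_{m=0}^{l-1} \norm{T}^{l-1-m} \norm{b_{m+1} - T(b_m)}
\les l h^2 \norm{N}^2 e^{s \norm{\mathcal{L}}} \norm{b}.
\]
Letting $l \to \infty$ shows that $e^{s \mathcal{L}}(b)$ is a limit of
positive elements.
\end{proof}

For the converse we use the Christensen--Evans theorem
(\cite[Theorem~3.1]{ChE}), which says the following. If $\mathcal{L}$
generates a norm-continuous completely positive semigroup on a concrete
$C^*$-algebra $\Bl$, then there is an element $N$ of the ultraweak
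closure of $\Bl$ such that $b \mapsto \mathcal{L}(b) - Nb - bN^*$ is
completely positive.

\begin{propn}
\label{prop: structure}
Let $\phi \in \Maps(\khat)$ and suppose that $k^\phi$ is completely
positive. Then~\eqref{eq: cp} holds with
$R \in \Al'' \vot \ket{\khat}$.
\end{propn}

\begin{proof}
Let $F$ be a finite-dimensional subspace of $\noise$. Set
$\wh{F} := \Comp \oplus F$ and $\Bl_F := \Al \ot B(\wh{F})$, and write
$\al^F$ for the compression of $\al \in \Maps(\khat)$ to $\wh{F}$. The
operator $S$ restricts to $S_F: \wh{F} \to \wh{F} \ot \wh{F}$. Define
$\pi_F(\al) \in B(\Bl_F)$ by
\[
\pi_F(\al)(b) := (I \ot S_F)^*
\big( \al^F \ot \id_{B(\wh{F})} \big)(b) \, (I \ot S_F).
\]
The operators $\pi_F(\al) \pi_F(\nu)(b)$ and
$\pi_F(\al \diamond \nu)(b)$ are obtained from
$\big( (\al^F \bullet \nu^F) \ot \id \big)(b)$ by compressing with
$(I \ot S_F) S_F$ and $(S_F \ot I) S_F$ respectively. It follows
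from~\eqref{eq: S} that $\pi_F$ is a unital homomorphism on
$(\Maps(\khat), \diamond)$, and that
\begin{equation}
\label{eq: recover}
\pi_F(\al) \big( E_{\zhat} \, a E^{\zhat} \big) = \al^F(a),
\qquad a \in \Al.
\end{equation}
Moreover $\norm{\pi_F} \les 2$, and $\pi_F$ preserves complete
positivity.

Let $\Bl$ be the $c_0$-direct sum of all the algebras $\Bl_F$, acting
on $\bigoplus_F \init \ot \wh{F}$. Its ultraweak closure is the
$l^\infty$-direct sum of the algebras $\Al'' \ot B(\wh{F})$. Set
$\pi := \bigoplus_F \pi_F$. By~\eqref{eq: exp}, the semigroup
\[
\exp \big( t \pi(\wt{\phi}) \big) = \pi(W_t^* k^\phi_t W_t),
\qquad t \ges 0,
\]
on $\Bl$ is completely positive. The Christensen--Evans theorem
provides an element $N = (N_F)$ for it, with
$\sup_F \norm{N_F} < \infty$. Put $R_F := N_F E_{\zhat}$.
By~\eqref{eq: recover}, each of the maps
\[
\chi_F: a \mapsto \wt{\phi}^F(a) - R_F a E^{\zhat}
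- E_{\zhat} \, a R_F^*
\]
is completely positive.

Regard $(R_F)$ as a bounded net in $\Al'' \vot \ket{\khat}$, and pass
to a subnet with ultraweak limit $R$. As maps into
$B(\init \ot \khat)$, the $\chi_F$ then converge pointwise, in the weak
operator topology, to the map $\chi$ defined by~\eqref{eq: cp}. Hence
$\chi$ is completely positive.
\end{proof}

\begin{thm}
\label{thm: CE}
For every $C^*$-algebra $\Al$ and Hilbert space $\noise$, the QS
generation map restricts to a bijection
\[
\gencp(\Al, \noise) \cap \genst(\Al, \noise) \to \Elcp(\Al, \noise).
\]
Moreover the following hold.
\begin{itemize}
\item[(a)]
$\Elcp(\Al, \noise)$ contains every completely positive QS cocycle
whose expectation semigroup is norm continuous.
\item[(b)]
For the generator of such a cocycle, $R$ in~\eqref{eq: cp} may be
chosen in $\Al'' \vot \ket{\khat}$.
\item[(c)]
If $\Al$ is unital then $\phi \in \gencp(\Al, \noise)$ is stable if and
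only if
$\liminf_n \norm{\Theta_{1/n}^{\bullet n}(1_\Al)} < \infty$.
\end{itemize}
\end{thm}

\begin{proof}
If $\phi \in \gencp(\Al, \noise)$ is stable then
$k^\phi \in \Elcp(\Al, \noise)$, by Theorem~\ref{thm: stable} and
Proposition~\ref{prop: formCP}.

Conversely, let $k$ be a completely positive cocycle with
norm-continuous expectation semigroup. Each $k_t$ is completely
bounded, being a completely positive map on a $C^*$-algebra. By the
Christensen--Evans theorem, so is the generator of $k^{0,0}$. Hence
$k = k^\phi$ for some $\phi \in \Maps(\khat)$, by
Theorem~\ref{thm: gen}; in particular $k$ is elementary. The map $\phi$
is stable by Theorem~\ref{thm: stable}, and has the required form by
Proposition~\ref{prop: structure}. This proves bijectivity, (a)
and~(b).

In~(c) necessity is clear. If the lower limit is finite then
$k^\phi_1(1_\Al)$ is bounded, by Lemma~\ref{lem: walk}. For
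$0 \les a \les 1_\Al$, Proposition~\ref{prop: formCP} gives
\[
0 \les \ip{\zeta}{k^\phi_1(a) \zeta}
\les \ip{\zeta}{k^\phi_1(1_\Al) \zeta},
\qquad \zeta \in \init \aot \Exps_1.
\]
Thus $k^\phi_1$ takes values in the bounded operators. By the same
proposition it is completely positive, and so completely bounded. Now
apply Theorem~\ref{thm: stable}.
\end{proof}

\begin{rem}
For unital $\Al$, the generators in~\cite[Theorem~6.4]{LW5} are those
$\phi \in \gencp(\Al, \noise)$ with $\phi(1_\Al) \les \beta \De^\perp$
for some $\beta$. This is the one-step bound
$\Theta_h(1_\Al) \les I + \beta h \De^\perp$. It forces
$\norm{\sigma} \les 1$ and ties $\delta$ to $\sigma$. By contrast,
Theorem~\ref{thm: CE} and Corollary~\ref{cor: radius} cover every
$\phi \in \gencp(\Al, \noise)$ with $r(\sigma) < 1$.
\end{rem}

\section{Failure of automatic quasicontractivity}
\label{sec: nonqc}

In this section we use \emph{pure gauge} generators, by which we mean
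those with $\tau$, $\gamma$ and $\delta$ all zero. If $\sigma$ is
completely positive then such a map lies in $\gencp(\Al, \noise)$, with
$R = 0$.

\begin{thm}
\label{thm: nonqc}
Every cocycle in $\Elcp(\Al, \noise)$ is quasicontractive if and only
if $\dim \Al = 1$ or $\noise = \{0\}$.
\end{thm}

\begin{proof}
If $\noise = \{0\}$ then $k$ is a cb-norm-continuous semigroup, and so
is quasicontractive. If $\dim \Al = 1$ then $k_t(1_\Al) = I \ot X_t$
with $X_{s+t} = X_s \ot X_t$. In this case Lemma~\ref{lem: local} gives
$\cbn{k_t}^n = \cbn{k_{nt}} \les M e^{\beta n t}$ for all $n$, so
$\cbn{k_t} \les e^{\beta t}$.

Suppose now that $\dim \Al \ges 2$ and $\noise \neq \{0\}$. Then $\Al$
has two distinct states, which differ at some $b \in \Al_+$. One of
them, $\omega$, therefore satisfies $\omega(b) < \norm{b}$. Scale $b$
so that $\omega(b) < 1 < \norm{b}$, and let $\phi$ be the pure gauge
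generator with
\[
\sigma(a) = \omega(a) \, b \ot I_\noise.
\]
Then $\sigma^{\bullet n}(a) = \omega(a) \omega(b)^{n-1} \, b \ot I$, so
$r(\sigma) = \omega(b) < 1$. By Corollary~\ref{cor: radius}(c) and
Theorem~\ref{thm: CE}, $k^\phi \in \Elcp(\Al, \noise)$. However,
Corollary~\ref{cor: radius}(b) gives
$\liminf_{t \to 0^+} \cbn{k^\phi_t} \ges \norm{b} > 1$.
\end{proof}

Stability involves infinitely many iterates of a map. The next result
shows that a condition of this kind cannot be avoided in
Theorem~\ref{thm: CE}.

\begin{propn}
\label{prop: undecidable}
No algorithm decides, given $d \in \Nat$ and a map
$\phi \in \gencp(\Mat_d(\Comp), \Comp^2)$ with rational coefficients,
whether the cocycle $k^\phi$ is completely bounded.
\end{propn}

\begin{proof}
Given rational $d \times d$ matrices $C_1$ and $C_2$, take the pure
gauge generator with $\sigma(a) = C_1 a C_1^* \oplus C_2 a C_2^*$. Then
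$\Theta_h = \id \oplus \sigma$ for every $h$, so
\[
\cbn{\Theta_h^{\bullet n}} = \max \big\{
\norm{C_{i_1} \cdots C_{i_m}}^2 :
0 \les m \les n, \ i_1, \ldots, i_m \in \{1, 2\} \big\}.
\]
By Theorem~\ref{thm: stable}, $k^\phi$ is completely bounded exactly
when the set of all products of $C_1$ and $C_2$ is bounded. Blondel and
Tsitsiklis (\cite{BlT}) proved that this property of a pair of rational
matrices is undecidable.
\end{proof}

\section{A critical family of anyonic cocycles}
\label{sec: anyon}

We end with a family in which the creation and gauge coefficients
interact. Let $\Al = \Mat_2(\Comp)$ and $\noise = \Comp$. For
$q \in \Comp$ define $\phi_q$ by
\[
\wt{\phi}_q(a) := \begin{bmatrix} 0 & a L^* \\
L a & C a C^* \end{bmatrix},
\quad \text{where} \quad
L := \begin{bmatrix} 0 & 1 \\ 0 & 0 \end{bmatrix}, \quad
C := \begin{bmatrix} 1 & 0 \\ 0 & q \end{bmatrix}.
\]
Then $\phi_q \in \gencp(\Al, \Comp)$, with $R = \binom{0}{L}$. Write
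$k$ for the cocycle it generates; its expectation semigroup is
constant. For $|q| \les 1$ we have $\cbn{\sigma} = r(\sigma) = 1$, so
Corollary~\ref{cor: radius} does not decide stability.

Identify $\Fock_t$ with the $L^2$-space of finite subsets $\omega$ of
$[0,t[$, in which the $n$-point sets carry Lebesgue measure on the
ordered simplex. Thus $\ep(g)(\omega) = \prod_{s \in \omega} g(s)$, and
for integrable $H$,
\begin{equation}
\label{eq: intsum}
\int \rd \omega \sum_{r \in \omega} H(\omega \setminus r, r)
= \int \rd \omega \int_0^t \rd r \, H(\omega, r).
\end{equation}
Set $n(\omega, r) := \# \{ s \in \omega : s > r \}$, and define
\[
(Y_t \xi)(\omega) := \sum_{r \in \omega} q^{n(\omega, r)}
\xi(\omega \setminus r),
\qquad
(B_t \xi)(\omega) := \int_0^t \rd r \, \bar{q}^{\,n(\omega, r)}
\xi(\omega \cup r).
\]
Both operators act on finite-particle vectors. The operator $B_t$ also
acts on $\Exps_t$, where
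\begin{equation}
\label{eq: B}
B_t \ep(g) = \int_0^t \rd r \, g(r) \,
\ep \big( g \ind_{[0,r[} + \bar{q} g \ind_{[r,t[} \big).
\end{equation}
By~\eqref{eq: intsum}, $Y_t$ and $B_t$ are adjoint to each other on
these domains, so they have the same norm in $[0, \infty]$. On
$\Comp^2 \ot \Exps_t$ define
\[
Z_t := \begin{bmatrix} I & 0 \\ B_t & \Gamma_t \end{bmatrix},
\quad \text{where} \quad \Gamma_t \ep(g) := \ep(\bar{q} g).
\]

\begin{lemma}
\label{lem: Z}
For all $a \in \Al$ and $\zeta, \zeta' \in \Comp^2 \ot \Exps_t$,
$\ip{\zeta}{k_t(a) \zeta'} = \ip{Z_t \zeta}{(a \ot I) Z_t \zeta'}$.
\end{lemma}

\begin{proof}
Set $l^{f,g}_t(a) := (Z_t E_{\ep(f)})^* (a \ot I) Z_t E_{\ep(g)}$. If
$\ep(g) = \ep(g') \ot \ep(g'')$ in $\Fock_s \ot \Fock_t$ then,
by~\eqref{eq: B},
\[
B_{s+t} \ep(g) = B_s \ep(g') \ot \Gamma_t \ep(g'')
+ \ep(g') \ot B_t \ep(g'').
\]
Hence $Z_{s+t} E_{\ep(g)}$ equals $Z_s E_{\ep(g')}$ followed by the
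ampliation of $Z_t E_{\ep(g'')}$. It follows that the maps $l^{f,g}_t$
satisfy~\eqref{eq: cocycle}.

For $g$ constant with value $y$,
\[
Z_t E_{\ep(g)} = (I + t y L^*) \ot \ket{\Omega}
+ y C^* \ot \ket{\ind_{[0,t[}} + \text{remainder}.
\]
The remainder has no vacuum component, its one-particle component is
$O(t^{3/2})$, and the rest of it is $O(t)$. Therefore
\[
l^{x,y}_t(a) = a + t (\bar{x} L a + y a L^* + \bar{x} y \, C a C^*)
+ O(t^2).
\]
By~\eqref{eq: assoc}, the semigroups $l^{x,y}$ and $k^{x,y}$ have the
same generator. Thus $l^{f,g}_t = k^{f,g}_t$ for all step functions $f$
and $g$.
\end{proof}

We need a case of the Morris integral (see~\cite[Section~1]{FoW}). Set
$v(w) := \prod_{j < l} |e^{2 \pi \I w_j} - e^{2 \pi \I w_l}|$. Then,
for $\mu, \mu' \ges 0$,
\begin{equation}
\label{eq: Morris}
\frac{1}{n!} \int_{[-\frac12, \frac12]^n} \rd w \, v(w)^2
\prod_{j=1}^n e^{\pi \I (\mu - \mu') w_j}
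|1 + e^{2 \pi \I w_j}|^{\mu + \mu'}
= \prod_{j=1}^n
\frac{\Gamma(j) \Gamma(j + \mu + \mu')}{\Gamma(j + \mu) \Gamma(j + \mu')}.
\end{equation}

\begin{propn}
\label{prop: anyon}
If $|q| < 1$ then $\norm{Y_t}^2 \les t / (1 - |q|^2)$, and if $q = -1$
then $\norm{Y_t}^2 \les t$. If $|q| = 1$ and $q \neq -1$ then $Y_1$ is
unbounded.
\end{propn}

\begin{proof}
For $|q| < 1$ the Cauchy--Schwarz inequality gives
\[
|(Y_t \xi)(\omega)|^2 \les (1 - |q|^2)^{-1}
\sum_{r \in \omega} |\xi(\omega \setminus r)|^2,
\]
and~\eqref{eq: intsum} yields the bound. For $q = -1$, $Y_t$ is the
Fermi creation operator realised on symmetric Fock space (\cite{HuP}).
The terms in $\xi((\omega \setminus s) \cup r)$ occur with opposite
signs in $B_t Y_t \xi$ and $Y_t B_t \xi$, so $B_t Y_t + Y_t B_t = t I$.
The bound follows.

Now let $q = e^{2 \pi \I \theta}$ with $|\theta| < \frac12$. For
$n \in \Nat$ define
\[
\xi(\omega) := \ind_{\# \omega = n} \, v(\omega)
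\prod_{s \in \omega} e^{-2 \pi \I (n+1) \theta s},
\qquad
\eta(\omega) := \ind_{\# \omega = n+1} \, v(\omega)
\prod_{s \in \omega} e^{-2 \pi \I n \theta s}.
\]
These are unit vectors in $\Fock_1$, by periodicity
and~\eqref{eq: Morris} with $\mu = \mu' = 0$. By~\eqref{eq: intsum},
\[
\ip{\eta}{Y_1 \xi} = \int_0^1 \rd r \int_{\# \omega = n} \rd \omega \,
v(\omega)^2 \prod_{s \in \omega}
|e^{2 \pi \I s} - e^{2 \pi \I r}| \,
e^{2 \pi \I \theta (r - s + \ind_{s > r})}.
\]
For fixed $r$, substitute $w = r - s + \ind_{s > r} - \frac12$ for each
$s$. This maps $[0,1[$ onto $[-\frac12, \frac12[$ and preserves
measure. Since $e^{2 \pi \I w} = -e^{2 \pi \I (r - s)}$, it leaves $v$
unchanged and turns $|e^{2 \pi \I s} - e^{2 \pi \I r}|$ into
$|1 + e^{2 \pi \I w}|$. The inner integral is therefore independent of
$r$. It equals $e^{\pi \I n \theta}$ times the
integral~\eqref{eq: Morris}, with $\mu = \frac12 + \theta$ and
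$\mu' = \frac12 - \theta$.

Since $0 < \mu, \mu' < 1$, every term in Gauss's summation formula
\[
\frac{\Gamma(j) \Gamma(j + \mu + \mu')}{\Gamma(j + \mu) \Gamma(j + \mu')}
= \sum_{m \ges 0} \frac{(-\mu)_m (-\mu')_m}{(j)_m \, m!}
\]
is positive; here $(x)_m$ is the rising factorial. Keeping the first
two terms gives
\[
|\ip{\eta}{Y_1 \xi}| \ges
\prod_{j=1}^n \Big( 1 + \frac{\frac14 - \theta^2}{j} \Big),
\]
which tends to infinity with $n$.
\end{proof}

\begin{thm}
\label{thm: family}
The map $\phi_q$ is stable if and only if $|q| < 1$ or $q = -1$. In
these cases $k \in \Elcp(\Mat_2(\Comp), \Comp)$ and, for a constant
$c_q$,
\[
1 + \sqrt{t} \les \cbn{k_t} \les (1 + c_q \sqrt{t})^2,
\qquad t \ges 0.
\]
Furthermore, there is no positive invertible $z \in \Mat_2(\Comp)$ and
$\beta \in \Real$ such that $k_t(z) \les e^{\beta t} z \ot I$ for all
$t \ges 0$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem: Z}, $\cbn{k_t} = \norm{Z_t}^2$ in $[0, \infty]$. For
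$t > 0$, the operator $\Gamma_t$ is unbounded if $|q| > 1$ and is a
contraction otherwise. The first assertion and the upper bound
therefore follow from Proposition~\ref{prop: anyon} and
Theorem~\ref{thm: stable}. For the lower bound, the unit vector
$\zeta = 2^{-1/2} (t^{-1/2} \ind_{[0,t[}, \Omega)$ satisfies
$\norm{Z_t \zeta}^2 = \frac12 \big( 1 + (1 + \sqrt{t})^2 \big)$.

Suppose that $k_t(z) \les e^{\beta t} z \ot I$ for all $t$. Compressing
by $U_h$ and using~\eqref{eq: K}, we obtain
$\phi_q(z) + h \rho_h(z) \les (e^{\beta h} - 1) \, z \ot D_h^{-2}$.
Letting $h \to 0$ gives
\[
\begin{bmatrix} \beta z & - z L^* \\
- L z & z - C z C^* \end{bmatrix} \ges 0.
\]
The $(1,1)$ entry of $z - C z C^*$ is zero, so the first row of $Lz$
vanishes. That row is the second row of $z$, so $z$ is not invertible.
\end{proof}

\begin{rems}
(i) The last assertion, with $z = TT^*$, says that none of the similar
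cocycles $a \mapsto (T^{-1} \ot I) \, k_t(T a T^*) \, (T^{-1} \ot I)^*$
is quasicontractive. This is so although $\cbn{k_t} \to 1$ as
$t \to 0$ and, for $q = -1$, $\sigma$ is a ${}^*$-automorphism.

(ii) For $|q| = 1$, $Y_t$ is an anyon creation operator. Bo\.zejko,
Lytvynov and Wysocza\'nski (\cite[Section~3]{BLW}) showed that the
Fermi norm bound fails for $q \neq -1$, and noted that this bound is
stronger than boundedness. Our test vectors are modelled on the ground
states of impenetrable anyons on a circle, whose one-particle density
matrices are studied through Fisher--Hartwig asymptotics
in~\cite{SaC}.
\end{rems}

\end{document}
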